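# Which prunings of a Galton–Watson tree satisfy the Aldous–Pitman ascension identity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldous and Pitman (edge pruning of Poisson trees) and Abraham, Delmas and He (node pruning) showed that a growing Galton–Watson tree, stopped when it becomes infinite, is a randomly time-changed pruning of Kesten's tree. We give a necessary and sufficient condition for such a representation, for general prunings and general time changes. We solve this condition for all block prunings, a class containing both known cases, and obtain a new infinite-dimensional family. In particular, edge pruning has the representation exactly for Poisson, binomial and negative binomial offspring. Node pruning has it for every critical offspring law, without the hypothesis of Abraham, Delmas and He, and is the only pruning rule that works for all laws. The sufficient condition holds on general type spaces.

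## 1. Introduction

### 1.1 Known results

Let $(G(u))_{0\le u<\bar u}$ be an increasing family of Galton–Watson trees, obtained from one another by pruning and critical at $u=1$. Let $q_u$ be the extinction probability of $G(u)$. The *ascension time* $A$ is the first time at which $G$ is infinite, with $A=\bar u$ if there is no such time. Let $(G^*(u))_{0\le u\le1}$ be the same pruning applied to Kesten's tree [K], the critical tree conditioned to survive. The *ascension identity* is

$$
\bigl(G(u),\ 0\le u<A\bigr)\overset{d}{=}\bigl(G^*(\gamma u),\ 0\le u<\zeta\bigr),\qquad \zeta=\sup\{u<\bar u:q_u>\gamma\}, \tag{1}
$$

where $\gamma$ is uniform on $(0,1)$ and independent of $G^*$. For the discrete trees considered here, it is known in three cases.

* Aldous and Pitman [AP, Proposition 26] proved it for Poisson offspring and uniform edge pruning.
* Abraham, Delmas and He [ADH, Proposition 4.7] proved it for *node pruning* of a critical law $p$ with $p_1<1$. In passing from time $u$ to time $tu$, a vertex with $k\ge1$ children keeps all of them with probability $t^{k-1}$, and otherwise loses them all. Here $\bar u=\sup\{u:\sum_{k\ge1}u^{k-1}p_k\le1\}$. They assume $\sum_{k\ge1}\bar u^{k-1}p_k=1$, which forces an exponential moment.
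* Hu and Sun [HS, Section 3.4] lifted the result of [AP] to multitype Poisson trees whose critical mean kernel is a Markov kernel. The untyped tree is then that of [AP].

There are analogues for Lévy trees, their subtrees and Lévy forests [AD, ADH2, BH, HW]. Bi and He [BH, Introduction] proposed developing a general pruning of Galton–Watson trees that combines those of [AP] and [ADH]. These works give sufficient conditions for a representation, and I know of no earlier converse. This paper treats discrete trees only.

### 1.2 General prunings

Let $I=[0,\bar u)$ with $1<\bar u\le\infty$. A *birth process* is a nondecreasing right-continuous process $N=(N_u)_{u\in I}$ with values in $\{0,1,2,\dots\}$. Attach independent copies $N^w$ to the finite words $w$ of positive integers. Let $G(u)$ be the tree rooted at $\emptyset$ in which $w$ has the children $w1,\dots,wN^w_u$.

Read backwards, this is a pruning in which the vertices lose their children independently of one another, by an arbitrary rule. Siblings are labelled in order of birth. Identities in law pass to the other usual conventions by reordering siblings at random or forgetting their order.

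We use the following assumptions.

* **(S1)** $P(N_u=0)>0$ for all $u$; $P(N_{u-}\ne N_u)=0$ for $u>0$; and $P(N_u<N_v)>0$ for $u<v$.
* **(S2)** $EN_1=1$.
* **(S3)** $P(N_u\ge1,\ N_1\ge2)>0$ for $0<u\le1$.

Assumption (S3) only excludes an initial interval in which every child born is still an only child at time 1. We assume no Markov property, no differentiability and no further moments.

The process $G^*$ is built in the same way, except along an infinite spine starting at the root. A spine vertex has a birth process on $[0,1]$ with law $N_1\cdot P$, and the next spine vertex is uniform among its $N_1$ children. Let $Z_n(u)$ be the size of generation $n$ of $G(u)$. As in [LPP],

$$
E\,F(G^*(u),u\le1)=E\bigl[Z_n(1)\,F(G(u),u\le1)\bigr] \tag{2}
$$

for bounded $F$ depending only on the generations up to $n$.

Call $N$ **self-conjugate** if, for all $a\in[1,\bar u)$ and all measurable $f\ge0$,

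$$
E\bigl[f(N_u,u\le a)\,q_a^{N_a-1}\bigr]=E\,f(N_{q_au},u\le a). \tag{3}
$$

This is a condition on the birth process of a single vertex.

A *clock* is a continuous strictly increasing function $c$ on $I$ with $c(0)=0$ and $c(1)=1$. The model *in the clock $c$* is the one with birth process $N_{c^{-1}(\cdot)}$.

### 1.3 New results

**Theorem 1 (criterion).** *Under* (S1)–(S3) *the following are equivalent.*

(a) *For $P(A\in\cdot)$-almost every $a<\bar u$ there is a nondecreasing right-continuous map $\phi_a:[0,a)\to[0,1]$ such that, given $A=a$, the process $(G(u))_{u<a}$ has the law of $(G^*(\phi_a(u)))_{u<a}$.*

(b) *In some clock, $N$ is self-conjugate.*

(c) *In some clock, the identity* (1) *holds.*

*The clocks in* (b) *and* (c) *are unique and equal.*

So whenever some time change depending on $A$ gives a representation, it is multiplication by a uniform variable in a canonical clock.

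We solve (3) in the following class. A *block model* is a birth process $N_u=\sum_{\tau_i\le u}j_i$ built from a point process of blocks $(\tau_i,j_i)\in I\times\{1,2,\dots\}$. We require, for each $u$, that given the number $K_u$ of blocks born by time $u$, these blocks are i.i.d. with a law not depending on $K_u$. This includes edge pruning of any offspring law, where all blocks have size 1. It also includes node pruning with arbitrary degree-dependent rates, where there is at most one block.

Put

$$
\Theta=(-\infty,0]\cup\{1,\tfrac12,\tfrac13,\dots\},\qquad \psi_\theta(x)=(1-\theta x)^{1/\theta},\qquad \psi_0(x)=e^{-x}.
$$

Take $\theta\in\Theta$ and a series $H(s)=\sum_{j\ge1}\mu_js^j$ with $\mu_j\ge0$, $H'(1)=1$ and radius of convergence greater than 1. Exclude the case $\theta=1$, $H(s)=s$. Set

$$L(u)=\sum_j\mu_ju^{j-\theta},\qquad \bar u=\sup\{u:L(u)<\infty,\ \theta L(u)<1\}>1 .$$

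The **$(\theta,\mu)$-model** is the block model defined as follows.

* $K_u$ has generating function $\psi_\theta(L(u)(1-s))$, so it is binomial, Poisson or negative binomial.
* Each block born by time $u$ has size $j$ and birth time at most $v$ with probability $\mu_jv^{j-\theta}/L(u)$, where $0^0=1$.

These laws are consistent in $u$, by thinning. In passing from time $u$ to time $tu$, each block of $j$ siblings is kept independently with probability $t^{j-\theta}$. The offspring generating function of $G(u)$ is

$$
g_u(s)=\psi_\theta\bigl(u^{-\theta}[H(u)-H(us)]\bigr). \tag{4}
$$

**Theorem 2 (classification).** *Every $(\theta,\mu)$-model is self-conjugate and satisfies* (1). *Conversely, a block model satisfying* (S1)–(S3) *and* (a) *is, in some clock, a $(\theta,\mu)$-model, possibly on a shorter time interval.*

The model of [AP] is $\theta=0$, $H(s)=s$. The model of [ADH] is $\theta=1$, $\mu_j=p_j$.

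By (4), $H'=g_1^{\theta-1}g_1'$. Hence the critical Poisson tree has such a pruning for each $\theta=1/n$, running from node pruning at $n=1$ to edge pruning as $n\to\infty$. The critical geometric tree, $g_1(s)=1/(2-s)$, has one for every $\theta\in\Theta\cap[-1,1]$.

**Corollary 3 (edge pruning).** *Take a Galton–Watson tree with mean offspring $\bar u\in(1,\infty)$. Let $G(u)$ be the root cluster when edges are kept with probability $u/\bar u$, in the usual monotone coupling. Then* (a) *holds if and only if the offspring law is Poisson, binomial (possibly constant) or negative binomial. In those cases, with $\sigma^2=\operatorname{Var}N_1$,*

$$
\bigl(G(u),\ 0\le u<A\bigr)\overset d=\bigl(G^*(\gamma^{\sigma^2}u),\ 0\le u<\zeta\bigr). \tag{5}
$$

A *pruning rule* specifies, for each $n\ge1$, the joint law of the birth times in $[0,T)$, $T<\infty$, of the children of a vertex that ends with $n$ children. Let $N^{(n)}$ be their counting process. We require that birth times have no atoms in $(0,T)$. For $n\ge2$ we also require that $N^{(n)}_0=0$ and that $EN^{(n)}_u$ is strictly increasing. When a rule is applied to a supercritical law, we rescale time so that the critical time is 1.

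**Theorem 4 (node pruning).**

(i) *For node pruning,* (1) *holds for every critical law $p$ with $p_1<1$.*

(ii) *Suppose a pruning rule satisfies* (a) *for every supercritical law $p$ that has $p_0>0$ and at most three atoms. Then it is node pruning, up to a deterministic time change.*

Theorem 7 below extends the implication (b)⇒(c) to general type spaces. It covers the representation of [HS], and also trees whose extinction probability depends on the type of the root.

Extinction duality and size-biasing are classical [AN, LPP], and the conjugate parameter $aq_a$ is central in [AP, ADH]. Those papers obtain (1) from explicit jump rates. We instead differentiate the duality relation at the critical time, which requires no rates.

## 2. Preliminaries

If $G(u)$ is finite, right-continuity of finitely many birth processes shows that $G$ is constant just after $u$. Hence

$$\{A>u\}=\{G(u)\text{ is finite}\},\qquad u\in I.$$

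Let $\nu$ be the law of $A$ restricted to $I$. Let $\hat P_a$ be the law of $(N_u)_{u\le a}$ under the probability measure $q_a^{N_a-1}\cdot P$, and let $\hat m_a=E[N_aq_a^{N_a-1}]$.

**Lemma 5.** *Assume* (S1) *and* (S2). *Then $q$ is positive and continuous, equals 1 on $[0,1]$, and is strictly decreasing on $[1,\bar u)$. Thus $\nu(da)=-dq_a$ has no atoms and has support $[1,\bar u)$. Moreover $\hat m_a<1$ for $a>1$.*

*Proof.* The function $g_u(s)=Es^{N_u}$ is jointly continuous, and is strictly decreasing in $u$ for $0<s<1$. By the classical extinction theorem [AN, Chapter I], $q_u=1$ for $u\le1$. For $u>1$, $q_u$ is the unique fixed point of $g_u$ in $(0,1)$, and $\hat m_u=g_u'(q_u)<1$.

The function $q_u=P(A>u)$ is right-continuous. For $u>1$, the limit $q_{u-}$ is a fixed point of $g_u$ in $(0,1)$, so it equals $q_u$. For $1<u<v$ we have $g_v(q_u)<q_u$, so $q_v\ne q_u$. ∎

If $N$ is self-conjugate, then $EN_{aq_a}=\hat m_a\le1$, so $aq_a\le1$.

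**Lemma 6.** *Assume* (S1), (S2) *and* (3). *Suppose a real function $k$ satisfies $k(q_au)=q_a^\lambda k(u)$ whenever $1\le a<\bar u$ and $0<u\le a$. Then $k(u)=k(1)u^\lambda$ on $(0,\bar u)$.*

*Proof.* By Lemma 5, each $u\in(0,1]$ is a finite product of numbers $q_a$. This gives the claim on $(0,1]$. For $a>1$, use $k(a)=q_a^{-\lambda}k(aq_a)$ and $aq_a\le1$. ∎

## 3. Self-conjugacy implies the identity

In this section vertices have types in a standard Borel space. A vertex of type $x$ draws the list of birth times and types of its children from a probability kernel $P_x$. The list is in order of birth, and finitely many children are born by any time $u<\bar u$. Let $\xi_u$ be the list of types of the children born by time $u$.

Fix a measurable weight function $\alpha>0$ on types. Let $Y_u$ be the total weight of $\xi_u$, and assume $E_xY_1=\alpha(x)$ for all $x$. Let $Z_n(u)$ now be the total weight of generation $n$ of $G(u)$. Then $Z_n(1)$ is a martingale in $n$. For root type $x$, define $G^*$ by (2) with density $Z_n(1)/\alpha(x)$. This is the usual multitype size-biased tree [BK].

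**Theorem 7.** *Suppose $G(1)$ is a.s. finite for every root type. Let $r:I\to(0,1]$ be continuous, equal to 1 on $[0,1]$ and strictly decreasing on $[1,\bar u)$, with $ar_a\le1$. Suppose that, for all $x$, all $a\in[1,\bar u)$ and all measurable $f\ge0$,*

$$
E_x\bigl[f(\xi_u,u\le a)\,r_a^{Y_a-\alpha(x)}\bigr]=E_xf(\xi_{r_au},u\le a). \tag{6}
$$

*Then $P_x(A>a)=r_a^{\alpha(x)}$. Moreover, for root type $x$,*

$$(G(u),u<A)\overset d=(G^*(\gamma u),u<\zeta),$$

*where $\gamma$ is independent of $G^*$, $P(\gamma\le v)=v^{\alpha(x)}$ for $v\in[0,1]$, and $\zeta=\sup\{u<\bar u:r_u>\gamma\}$.*

*Proof.* Write $\alpha=\alpha(x)$ for the weight of the root, and $x_w$ for the type of $w$.

*Step 1: duality.* If $G(a)$ is a finite tree $t$, then $\sum_{w\in t}(Y^w_a-\alpha(x_w))=-\alpha$. Apply (6) at each vertex of $t$, generation by generation, and sum over $t$. Since $G(ar_a)\subset G(1)$ is a.s. finite, we get

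$$
E_x\bigl[F(G(u),u\le a);\,A>a\bigr]=r_a^{\alpha}\,E_xF(G(r_au),u\le a). \tag{7}
$$

In particular $P_x(A>a)=r_a^{\alpha}$.

*Step 2: a mixture formula.* We claim that, for $0<v\le1$ and bounded measurable $F$,

$$
v^\alpha E_xF(G(vu),u\le1)=\int_0^v E_xF(G^*(su),u\le1)\,d(s^\alpha). \tag{8}
$$

It suffices to treat $F$ depending only on the generations up to some $n$. Put $F_v=F(G(vu),u\le1)$ and $\Psi(v)=v^\alpha E_xF_v$. For $b>1$, equation (7) and the branching property at generation $n$ give

$$
\Psi(v)-\Psi(vr_b)=v^\alpha E_x[F_v;A\le b]=v^\alpha E_x\bigl[F_v\,(1-r_b^{Z_n(b)})\bigr].
$$

Therefore

$$
\frac{\Psi(v)-\Psi(vr_b)}{v^\alpha-(vr_b)^\alpha}=E_x[F_vD_b],\qquad D_b=\frac{1-r_b^{Z_n(b)}}{1-r_b^\alpha}\ge0 .
$$

Taking $F=1$ shows that $E_xD_b=1$. The numbers $r_b$ fill an interval with right endpoint 1. By chaining, $\Psi$ is therefore a Lipschitz function of $v^\alpha$, with constant $\|F\|_\infty$.

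Almost surely $Z_n(b)=Z_n(1)$ for all $b>1$ close enough to 1. Hence $D_b\to Z_n(1)/\alpha$ a.s. as $b\downarrow1$. The limit has mean 1, so Scheffé's lemma gives convergence in $L^1$. The left derivative of $\Psi$ with respect to $v^\alpha$ is thus

$$E_x[F_vZ_n(1)]/\alpha=E_xF(G^*(vu),u\le1).$$

Since $\Psi(0+)=0$, integration gives (8).

*Step 3: conclusion.* Let $a\ge1$, and note that $\{\zeta>a\}=\{\gamma<r_a\}$. Use (7), and then (8) with $v=ar_a$ and time rescaled by $a$:

$$
\begin{aligned}
E_x[F(G(u),u\le a);A>a]&=\int_0^{r_a}E_xF(G^*(su),u\le a)\,d(s^\alpha)\\
&=E_x[F(G^*(\gamma u),u\le a);\zeta>a].
\end{aligned}
$$

Both lifetimes exceed 1 a.s. These equalities therefore identify all finite-dimensional distributions of the two killed processes. ∎

With one type, $\alpha=1$ and $r=q$, this proves **(b)⇒(c)** in Theorem 1, in the same clock.

If (c) holds in a clock $c$, then $\gamma=q_\zeta$ on $\{\zeta<\bar u\}$. Conditioning on the lifetime gives (a), with $\phi_a(u)=c^{-1}(q_ac(u))$ in the original time. This proves **(c)⇒(a)**.

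## 4. The process before ascension, for any pruning

We return to one type. In this section we assume only (S1) and (S2).

Let $\mathcal D_a$ be the space of bounded birth paths $\eta$ on $[0,a)$, and write $|\eta|=\eta(a-)$. Since $N_{a-}=N_a$ a.s., we may regard $\hat P_a$ as a law on $\mathcal D_a$.

A *marked tree* is a finite tree $t$ with marks $\eta_w\in\mathcal D_a$ such that each $w\in t$ has $|\eta_w|$ children. It determines a tree-valued path on $[0,a)$ whose final value is $t$. For a probability measure $\pi$ and a finite measure $\rho$ on $\mathcal D_a$, define a measure on marked trees by

$$
M[\pi,\rho](t,d\eta)=\sum_{v\in t}\rho(d\eta_v)\prod_{w\in t\setminus\{v\}}\pi(d\eta_w). \tag{9}
$$

The next result extends [AP, Lemma 22] and [ADH, Proposition 4.6] to general prunings. For edge pruning, the descent in its proof is related to the backbone decomposition of invasion percolation [AGHS, MPR].

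**Proposition 8.** *On $\{A<\bar u\}$, the tree $G(A-)=\bigcup_{u<A}G(u)$ is a.s. finite, and exactly one of its vertices, $V$, gives birth at time $A$. For $\nu$-almost every $a$, given $A=a$:*

* *the height of $V$ equals $n$ with probability $(1-\hat m_a)\hat m_a^n$;*
* *$G(A-)$, marked by the paths $N^w|_{[0,a)}$, has law $M[\hat P_a,\rho_a]$ for a measure $\rho_a$ of mass $1-\hat m_a$.*

*Proof.* Let $A^i$ be the ascension time of the process rooted at the word $i$. The $A^i$ are independent of each other and of $N^\emptyset$, and $\nu$ has no atoms. So a.s. those $A^i$ that are less than $\bar u$ differ from each other and from the jump times of $N^\emptyset$. On $\{A<\bar u\}$, exactly one of the following therefore occurs.

(I) Every child $i$ born before $A$ has $A^i>A$, and some child $i$ born at time $A$ has $A^i\le A$.

(II) No child of the root is born at time $A$. One earlier child $i$ has $A^i=A$, and every other earlier child $j$ has $A^j>A$.

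In case (II), move to child $i$ and repeat. Given the process rooted at $i$, with $A^i=a$, the probability of moving to $i$ is $E[\mathbf 1_{\{N_a\ge i\}}q_a^{N_a-1}]$. These probabilities sum to $\hat m_a$. By induction,

$$P(A\in da,\ \text{at least $n$ moves are made})=\hat m_a^n\,\nu(da).$$

Since $\hat m_a<1$ for $\nu$-a.e. $a$, the descent a.s. stops, at a vertex $V$ whose height has the stated law. The tree $G(A-)$ consists of the path to $V$ and finitely many finite subtrees. By (S1) and independence, two different vertices a.s. never give birth at the same positive time. So $V$ is the only vertex giving birth at time $A$.

Define the σ-finite measure

$$
R(da,d\eta)=E\sum_{s>0:\,N_s>N_{s-}}\bigl(1-q_s^{N_s-N_{s-}}\bigr)\,\delta_{(s,\,N|_{[0,s)})}(da,d\eta).
$$

Fix a finite tree $t$ and $v\in t$, and let $k_w$ be the number of children of $w$ in $t$. Up to a null set, the event $\{A<\bar u,\ G(A-)=t,\ V=v\}$ says that $N^v$ has a jump time $a$ such that

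* $N^w_{a-}=k_w$ for all $w\in t$, and
* some child of $v$ born at time $a$ has an infinite subtree at time $a$.

In that case $A=a$. By independence, the joint law of $A$ and the marks on this event is

$$
R(da,d\eta_v)\prod_{w\ne v}P(N|_{[0,a)}\in d\eta_w)=q_a^{|\eta_v|}R(da,d\eta_v)\prod_{w\ne v}\hat P_a(d\eta_w).
$$

The equality uses $\sum_{w\ne v}(k_w-1)=-k_v$.

The measure $q_a^{|\eta|}R(da,d\eta)$ is the law of $(A,N^\emptyset|_{[0,A)})$ on the event (I). Its first marginal is thus $(1-\hat m_a)\nu(da)$. Disintegrate it as $\nu(da)\rho_a(d\eta)$, and sum over $v$. ∎

**Lemma 9.** *Let $\phi:[0,a)\to[0,1]$ be nondecreasing and right-continuous, with $b=\phi(a-)<1$. Then $(G^*(\phi(u)))_{u<a}$ is the path of a marked tree with law $M[\pi,\rho]$, where*

$$\pi(d\eta)=P(N\circ\phi\in d\eta),\qquad \rho(d\eta)=E[N_1-N_b;\,N\circ\phi\in d\eta].$$

*Proof.* The final tree is a.s. $G^*(b)$. At a spine vertex, the bias $N_1$ cancels the probability $1/N_1$ of choosing a given child. So the probability of having mark in $d\eta$ and passing the spine to a given child $i\le|\eta|$ is $\pi(d\eta)$. The probability of having mark in $d\eta$ and passing the spine to a child born after $b$ is $\rho(d\eta)$. Vertices off the spine have marks with law $\pi$.

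Since $EN_b<1$, the spine leaves $G^*(b)$, and this tree is finite. Summing over its last spine vertex gives (9). ∎

The tree-valued path does not reveal what a vertex did before it joined the tree. Nevertheless, its law determines $\pi$.

**Lemma 10.** *Let $\pi,\pi'$ be probability measures on $\mathcal D_a$ under which $|\eta|$ has mean less than 1. Suppose $M=M[\pi,\rho]$ and $M'=M[\pi',\rho']$ are probability measures giving the same law to the tree-valued path. Then $\pi=\pi'$.*

*Proof.* Let $z=\pi(|\eta|=0)>0$ and $z'=\pi'(|\eta|=0)>0$. Fix a final tree $t_0$ with $M(t_0)=M'(t_0)>0$. For $k\ge1$, consider sets

$$B=\{\eta(u_1)=n_1,\dots,\eta(u_l)=n_l,\ |\eta|=k\},\qquad u_1<\dots<u_l<a,\quad n_1\ge1 .$$

Let $E_n$ be the event that

* the $n$ vertices $\emptyset,1,11,\dots,1^{n-1}$ have marks in $B$;
* their children other than the first are leaves of the final tree;
* the final subtree at $1^n$ is $t_0$.

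Because $n_1\ge1$, these $n$ vertices are all in the tree at time $u_1$. Hence $E_n$ is an event of the tree-valued path.

Put $x=\pi(B)z^{k-1}$. Split the sum in (9) according to whether $v$ lies in the copy of $t_0$. This gives

$$M(E_n)=x^nM(t_0)+nx^{n-1}y,$$

where $y\in[0,\infty)$ does not depend on $n$. So $M(E_n)^{1/n}\to x$. The same argument applies to $M'$, and therefore

$$\pi'(B)=\kappa^{k-1}\pi(B),\qquad \kappa=z/z'.$$

For fixed $k$, the sets $B$ and the empty set form a π-system generating the σ-field of $\{|\eta|=k\}$. It contains a sequence increasing to $\{|\eta|=k\}$. Together with $z'=\kappa^{-1}z$, this shows that $\pi'=\kappa^{|\eta|-1}\pi$.

Consequently $\int\kappa^{|\eta|}d\pi=\kappa$ and $\int\kappa^{-|\eta|}d\pi'=\kappa^{-1}$. A subcritical generating function has no fixed point in $(0,1)$, so $\kappa=1$. ∎

## 5. Proof of (a)⇒(b), and uniqueness of the clock

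Assume (a).

*Step 1: identifying the birth process.* The tree $G(A-)$ is finite on $\{A<\bar u\}$, whereas $G^*(1-)=G^*(1)$ is infinite. So $\phi_a(a-)<1$ for $\nu$-a.e. $a$. Proposition 8 and Lemmas 9 and 10 show that, for $\nu$-a.e. $a$,

$$
(N_{\phi_a(u)})_{u<a}\ \text{ has law }\ \hat P_a. \tag{10}
$$

This step uses only (S1) and (S2).

*Step 2: regularity.* Let $\chi(n)=1-2^{-n}$ and $h(u)=E\chi(N_u)$. By (S1), $h$ is continuous and strictly increasing. Equation (10) gives

$$
h(\phi_a(u))=E\bigl[\chi(N_u)\,q_a^{N_a-1}\bigr]. \tag{11}
$$

The right side is jointly continuous on $\Delta=\{(a,u):1\le a<\bar u,\ 0\le u\le a\}$ and strictly increasing in $u$. By Lemma 5, the values of $a$ for which (10) holds are dense in $[1,\bar u)$. So the right side lies in $[h(0),h(1)]$ throughout $\Delta$.

We now use (11) to define $\phi$ on all of $\Delta$. Then $\phi$ is continuous and strictly increasing in $u$, and $\phi_1(u)=u$. In particular $\phi_a(u)>0$ for $u>0$. Since $N$ is a.s. continuous at each fixed time, (10) extends by continuity to every $a\in[1,\bar u)$ and to the closed interval $[0,a]$.

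*Step 3: the clock.* For $0\le v\le1$ put

$$C(v)=E[(N_1-1)\chi(N_v)].$$

This function is continuous. The integrand is nonnegative, because $N_1=0$ implies $N_v=0$. By (S3), $C(v)>0$ for $v>0$. The mean of $\chi$ of the root degree of $G^*(v)$ is $h(v)+C(v)$.

Fix $u>0$ and $\max(u,1)\le b<b'<\bar u$. By (11),

$$E[\chi(N^\emptyset_u);A>b]=E[\chi(N_u)q_b^{N_b}]=q_bh(\phi_b(u)).$$

Computing $E[\chi(N^\emptyset_u);\,b<A\le b']$ from this formula and from (a), we obtain

$$
q_bh(\phi_b(u))-q_{b'}h(\phi_{b'}(u))=\int_b^{b'}(h+C)(\phi_a(u))\,(-dq_a).
$$

Use $s=q_a$ as the variable, and put $y(s)=h(\phi_a(u))$. The integrand is continuous, so $y$ is $C^1$ and $(sy)'=y+C(h^{-1}(y))$. That is,

$$s\,y'(s)=C(h^{-1}(y(s))).$$

Define

$$
c(v)=\exp\Bigl(-\int_{h(v)}^{h(1)}\frac{dy}{C(h^{-1}(y))}\Bigr),\qquad 0<v\le1 .
$$

The differential equation says that $c(\phi_a(u))/q_a$ does not depend on $a\ge\max(u,1)$. For $u\le1$ its value is $c(u)$, as we see by taking $a=1$. For $u>1$ we take this value as the definition of $c(u)$. Thus

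$$
c(\phi_a(u))=q_a\,c(u),\qquad (a,u)\in\Delta,\ u>0. \tag{12}
$$

By (12), $c$ is continuous and strictly increasing on each interval $(0,a]$. Also $\inf c\le q_a\inf c$ for $a>1$, so $c(0+)=0$. Hence $c$ extends to a clock, and (12) holds at $u=0$ too. In this clock, (10) is exactly (3). This proves (b).

*Step 4: uniqueness.* Suppose (1) holds in a clock $c'$. Then (a) holds with $\phi_a(u)=c'^{-1}(q_ac'(u))$. Since (11) determines $\phi$, the clock $c'$ also satisfies (12). Apply Lemma 6 in the clock $c$ to $k=c'\circ c^{-1}$, with $\lambda=1$. It gives $c'=c$. Any clock as in (b) is also a clock as in (c), so Theorem 1 is proved. ∎

## 6. Block models

Consider a block model satisfying (S1) and (S2). Let $\Lambda$ be the intensity measure of its blocks, and put $L(u)=EK_u$. For $v<u$, $K_v$ is a binomial thinning of $K_u$. Since $0<L(1)\le1$, all $L(u)$ are finite. By (S1), $L$ is continuous and strictly increasing.

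Thinning also shows that

$$\psi(x)=E\bigl(1-x/L(u)\bigr)^{K_u},\qquad 0\le x\le L(u),$$

does not depend on $u$. On $(0,L(\bar u-))$ the function $\psi$ is analytic and positive, with $\psi'<0$. Also $\psi(0)=1$ and $\psi'(0+)=-1$.

For measurable $e$ with values in $[0,1]$,

$$
E\prod_{\tau_i\le u}\bigl(1-e(\tau_i,j_i)\bigr)=\psi\Bigl(\int_{\tau\le u}e\,d\Lambda\Bigr), \tag{13}
$$

and these expectations determine the law of the blocks.

Let $0<r\le1$ and $\beta=\int_{\tau\le a}(1-r^j)\,d\Lambda$. We compare the blocks on $[0,a]$ under $r^{N_a-1}\cdot P$ with the blocks on $[0,ra]$ under $P$, with their times divided by $r$. By (13), they have the same law if and only if, for all $e$,

$$
\psi\Bigl(\beta+\int_{\tau\le a}r^je(\tau,j)\,d\Lambda\Bigr)=r\,\psi\Bigl(\int_{\tau\le ra}e(\tau/r,j)\,d\Lambda\Bigr). \tag{14}
$$

### Proof of Theorem 2: the models satisfy the identity

In a $(\theta,\mu)$-model, $\psi=\psi_\theta$ and $\Lambda([0,u]\times\{j\})=\mu_ju^{j-\theta}$. Assumptions (S1) and (S2) are immediate. Assumption (S3) holds because either $P(K_1\ge2)>0$ or $\mu_j>0$ for some $j\ge2$.

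Put $\ell_\theta(u)=(u^\theta-1)/\theta$, with $\ell_0=\log$, and $W=\ell_\theta-H$. Then

$$uW'(u)=u^\theta\Bigl(1-\sum_jj\mu_ju^{j-\theta}\Bigr).$$

So $W$ is strictly increasing on $(0,1]$ and strictly decreasing on $[1,\bar u)$. Moreover $W(a)>W(0+)$ for $1\le a<\bar u$. Indeed, if $\theta\le0$ then $W(0+)=-\infty$, and if $\theta>0$ then $W(a)-W(0+)=a^\theta(1-\theta L(a))/\theta>0$.

Each $a\in[1,\bar u)$ therefore has a unique $\hat a\in(0,1]$ with $W(\hat a)=W(a)$. The function $r_a=\hat a/a$ is continuous and strictly decreasing, with $r_1=1$. Set $r_a=1$ for $a<1$. For $a\ge1$ and $r=r_a$,

$$\beta=a^{-\theta}\bigl(H(a)-H(\hat a)\bigr)=a^{-\theta}\bigl(\ell_\theta(a)-\ell_\theta(\hat a)\bigr)=-\ell_\theta(r).$$

The form of $\Lambda$ gives

$$\int_{\tau\le a}r^je(\tau,j)\,d\Lambda=r^\theta\int_{\tau\le ra}e(\tau/r,j)\,d\Lambda .$$

Hence (14) reduces to

$$\psi_\theta\bigl(-\ell_\theta(r)+r^\theta x\bigr)=r\,\psi_\theta(x),$$

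which is immediate from the definition of $\psi_\theta$. Theorem 7 with one type now gives $r=q$, and hence both (3) and (1).

### Proof of Theorem 2: the converse

By Theorem 1 we may work in the clock in which $N$ is self-conjugate.

We first check that the blocks can be read off from $N$. At positive times no two blocks are born together, because $L$ is continuous. At time 0, equation (3) gives $E[q_a^{N_a-1};N_0\ge1]=P(N_0\ge1)$ for $a>1$, which forces $N_0\le1$. So (3) implies (14) with $r=q_a$. Write $\beta_a$ for the corresponding $\beta$.

Let $a>1$. Taking $e$ constant in (14) gives

$$\psi(\beta_a+s_ax)=q_a\psi(x)\quad\text{for small }x\ge0,$$

where $s_a>0$ and $0<\beta_a<L(a)$. The analytic function $J=(\psi/\psi')'$ therefore satisfies $J(\beta_a+s_ax)=J(x)$ for small $x>0$. Letting $x\downarrow0$ shows that $\theta:=J(0+)$ exists, is finite, and equals $J(\beta_a)$ for every $a>1$.

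Since $\psi(\beta_a)=q_a$, the numbers $\beta_a$ fill an interval. By analyticity $J\equiv\theta$. Thus $\psi/\psi'=\theta x-1$, which gives $\theta L(u)<1$ on $I$ and $\psi=\psi_\theta$. It follows that

$$P(K_1=k)=\frac{L(1)^k}{k!}\,(1-\theta L(1))^{1/\theta-k}\prod_{i=0}^{k-1}(1-i\theta)\qquad(\theta\ne0).$$

These numbers are all nonnegative only if $\theta\in\Theta$.

Next put $\Lambda_j(u)=\Lambda([0,u]\times\{j\})$. In (14) take $e=t\,\mathbf 1_{[0,u]\times\{j\}}$ with $u\le a$, and differentiate at $t=0$. Since $\psi'(\beta_a)=-\psi(\beta_a)^{1-\theta}=-q_a^{1-\theta}$, we get

$$\Lambda_j(q_au)=q_a^{\,j-\theta}\Lambda_j(u).$$

By Lemma 6, $\Lambda_j(u)=\mu_ju^{j-\theta}$ with $\mu_j=\Lambda_j(1)$.

Finally, $\sum_j j\mu_j=EN_1=1$. Finiteness of $L$ beyond time 1 shows that $H$ has radius of convergence greater than 1. The inequality $\theta L(1)<1$ excludes the case $\theta=1$, $H(s)=s$. ∎

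### Proof of Corollary 3

Edge pruning satisfies (S1)–(S3). It is a block model with blocks of size 1 and $L(u)=u$, and the unpruned law has generating function $\psi(\bar u(1-s))$.

The function $\psi$ does not depend on the clock. So (a) forces $\psi=\psi_\theta$ and $H(s)=s$, with $\theta\in\Theta\setminus\{1\}$. These are exactly the three families listed.

Conversely, for these laws $\sigma^2=\psi_\theta''(0)=1-\theta$. In the clock $c(u)=u^{1/\sigma^2}$, the model is the $(\theta,\mu)$-model with $H(s)=s$, possibly on a shorter interval. Self-conjugacy persists on shorter intervals, so (1) holds in that clock. In the original time it reads (5). ∎

**Remark.** Theorem 1 also covers models that are not block models. If $N$ is self-conjugate, (7) shows that the birth process $u\mapsto Z_2(u)$ is self-conjugate too. For binary node pruning, this process can make one jump of size 4 or two jumps of size 2, but never two of size 4. So it is not a block model. I do not claim an explicit list of all self-conjugate processes.

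### A multitype family

Let $\mu$ be a finite measure on $(0,\infty)$ with $\int j\,\mu(dj)=1$. Suppose $H(u)=\int u^j\mu(dj)$ is finite on $[0,\bar u)$ for some $\bar u>1$. Let $Q$ be a kernel on types such that the image of $Q(x,\cdot)$ under $\alpha$ is $\alpha(x)\mu$.

Let the children of a vertex of type $x$ form a Poisson process in time and type, with intensity $u^{\alpha(y)}Q(x,dy)$ for those born by time $u$. Thus, in passing from $u$ to $tu$, the edge to a child of type $y$ is kept with probability $t^{\alpha(y)}$.

Theorem 7 applies, for the following reasons.

* We have $E_xY_1=\alpha(x)\int j\,\mu(dj)=\alpha(x)$.
* At time 1 the weights of non-root vertices are i.i.d., with law proportional to $\mu$. The untyped subtrees of the children of the root are therefore critical mixed Poisson Galton–Watson trees. So $G(1)$ is finite.
* Define $r_a=\hat a/a$ from $W=\log-H$ as above. Tilting by $r_a^{Y_a}$ multiplies the intensity by $r_a^{\alpha(y)}$, which amounts to replacing $u$ by $r_au$. The normalizing constant is $\exp(-\alpha(x)[H(a)-H(\hat a)])=r_a^{\alpha(x)}$. This is (6).

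The case $\alpha\equiv1$, $\mu=\delta_1$ is the representation in [HS]. The case $\alpha(x)=x$, $Q(x,dy)=x\,\mu(dy)$ gives a representation for rank-one kernels, possibly unbounded, where the extinction probability $r_a^x$ depends on the type.

## 7. Proof of Theorem 4

**(i)** If $\bar u>1$, node pruning is the $(\theta,\mu)$-model with $\theta=1$ and $\mu_j=p_j$, so Theorem 2 applies.

Suppose $\bar u=1$, so that $A=\zeta=1$. Given their value at a time $u\in(0,1)$, both processes in (1) evolve backwards by node pruning. It therefore suffices to show that $G(u)\overset d=G^*(\gamma u)$.

Let $p_0^{(u)}=1-\sum_{k\ge1}u^{k-1}p_k$ and $m(u)=\sum_{k\ge1} ku^{k-1}p_k$, so that $(up_0^{(u)})'=1-m(u)$. For a finite tree $t$ with $l$ leaves,

$$uP(G(u)=t)=C_t\,(up_0^{(u)})^{l},$$

where $C_t$ does not depend on $u$. Hence

$$
\frac d{du}\bigl[uP(G(u)=t)\bigr]=\frac{l\,(1-m(u))}{p_0^{(u)}}\,P(G(u)=t)=P(G^*(u)=t).
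$$

The last equality is [ADH, Remark 3.7], valid for every critical $p$ with $p_1<1$. Integrating gives $P(G(u)=t)=u^{-1}\int_0^uP(G^*(v)=t)\,dv$, as required.

**(ii)** Let $p$ be a law as in the statement, with extinction probability $q\in(0,1)$. After rescaling time, the model satisfies (S1) and (S2), so (10) holds. We use it in the original time interval $[0,T)$, where the critical time is some $u_c<T$.

For a dense set of $a\in(u_c,T)$, the law $(q_a^{k-1}P(N_a=k))_{k\ge0}$ is that of $N_v$ for some $v\in[0,u_c]$. Let $a\uparrow T$. The law of $N_a$ tends to $p$. Also $q_a\to q$, since the limit is a fixed point less than 1 of the generating function of $p$. By compactness and continuity in law, there is $v\in[0,u_c]$ with

$$
P(N_v=k)=p_kq^{k-1}\qquad\text{for all }k. \tag{15}
$$

For $q\in(0,1)$ and $n\ge1$, let $p^{n,q}$ be the law on $\{0,n\}$ giving mass $(1-q)/(1-q^n)$ to $n$. Its generating function fixes $q$. Put

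$$F_n(v)=P(N^{(n)}_v=n),\qquad F_n^+(v)=P(N_v^{(n)}\ge1).$$

Both functions are nondecreasing, and $F_n\le F_n^+$.

For $n\ge2$, apply (15) to $p^{n,q}$. It gives a time $v$ with $F_n(v)=F_n^+(v)=q^{n-1}$. So the two functions take every value in $(0,1)$ at a common point. If $F_n(v_0)<F_n^+(v_0)$, a value strictly between these two would have to be taken at a point both after and before $v_0$. This is impossible, so $F_n=F_n^+$. Thus all $n$ children are born together, at a time with distribution function $F_n$. The same is trivially true for $n=1$.

For $n\ne2$, apply (15) to $\frac12(p^{2,q}+p^{n,q})$, whose extinction probability is $q$. It gives a time $v$ with $F_2(v)=q$ and $F_n(v)=q^{n-1}$. The function $F_2$ is an increasing homeomorphism from $[0,T)$ onto $[0,1)$, and $q$ is arbitrary. Hence $F_n=F_2^{\,n-1}$ for every $n\ge1$. In the time scale $F_2$, this is node pruning. ∎
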